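\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\SQ}{\hat A_{\mathrm{SQ}}}
\newcommand{\pop}[1]{\|#1\|_{L_2(\Pi)}}
\newcommand{\emp}[1]{\|#1\|_{L_2(\Pi_n)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{An elementary proof of the error bounds for noisy\\
matrix completion under general sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klopp (2014) bounded the Frobenius error of two nuclear-norm penalized
estimators for noisy matrix completion under a general sampling
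distribution. We give a short proof of both bounds from first
principles. It uses no peeling, no concentration inequality for
empirical processes and no non-commutative Bernstein inequality. The
main step is to subtract a multiple of the nuclear norm inside the
supremum of the empirical process. The expected supremum is then so
small that Markov's inequality suffices. The square-root estimator is
reduced to the least squares estimator in three lines.

\medskip\noindent
\emph{Keywords:} matrix completion; nuclear norm; restricted strong
convexity; square-root estimator.
\end{abstract}

\section{Introduction}

This paper is about estimating a low-rank matrix
$A_0\in\R^{m_1\times m_2}$ from $n$ noisy entries whose positions are
drawn at random. The law of the positions is unknown and need not be
uniform.

Exact recovery by nuclear norm minimization goes back to Cand\`es and
Recht \cite{CR}. For noisy observations, Koltchinskii, Lounici and
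Tsybakov \cite{KLT} gave a short analysis of an estimator that requires
the sampling distribution to be known, and Negahban and Wainwright
\cite{NW} studied least squares with a weighted penalty under product
distributions. Klopp \cite{Klopp} treated general distributions, both
for penalized least squares and for a square-root version that does not
use the noise level. Her main results, Theorems 7 and 10 of
\cite{Klopp}, say that both estimators satisfy, with high probability,
\[
\frac{\|\hat A-A_0\|_2^2}{m_1m_2}\lesssim
\max\biggl\{\frac{\rank(A_0)\max(m_1,m_2)\log d}{n},\
\sqrt{\frac{\log d}{n}}\biggr\},\qquad d=m_1+m_2 .
\]
Here we give a simpler proof of these two results. Theorems
\ref{thm:known} and \ref{thm:unknown} below contain them, with the same
dependence on all parameters and without the second term of the maximum.

The difficult step is to pass from the error on the observed entries to
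the error on all entries, a property called restricted strong convexity.
In \cite{Klopp}, which already shortens the argument of \cite{NW}, the
error is placed in a cone and the cone is cut into shells (peeling). On
each shell one applies Massart's form of Talagrand's concentration
inequality, symmetrization and contraction. Errors below the first shell
form a separate case. Two random matrices are then controlled by the
non-commutative Bernstein inequality. The later proofs that we know keep
this plan. Hamidi and Bayati \cite{HB} sharpen the concentration step.
The closest work is Wainwright's treatment of uniform sampling
\cite[Chapter 10]{W} and its adaptation to general sampling by Liu and
Weng \cite{LW}. There the peeling runs over two parameters, the nuclear
norm and the largest entry.

Our starting point is that peeling and concentration are both
unnecessary. Let $\Pi$ be the sampling distribution and $\Pi_n$ its
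empirical version. We consider the single random variable
\begin{equation}\label{Z}
Z=\max_{\|B\|_\infty\le1}
\bigl\{\pop B^2-\emp B^2-24\,\delta\|B\|_1\bigr\},
\end{equation}
where $\|B\|_1$ is the nuclear norm and $\delta$ is defined in
\eqref{delta}. The choice $B=0$ shows that $Z\ge0$. In expectation, the
quadratic part of \eqref{Z} can be replaced by a random linear form in
$B$. After this replacement the maximum is \emph{exactly zero}, unless
the operator norm of one random matrix is unusually large. This gives
$\E Z\le\delta/d$, and Markov's inequality yields restricted strong
convexity for all matrices at once (Lemma \ref{lem:rsc}).

Two further observations shorten the rest. First, a design matrix has
only one non-zero entry, so the operator norms can be bounded by
expanding a matrix exponential term by term. Second, the square-root
estimator satisfies the same basic inequality as the least squares
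estimator, with a random penalty that the entrywise constraint keeps
bounded. It therefore needs no analysis of its own.

Several of the ideas have earlier sources. Placing a negative term inside
the supremum is the idea of offset Rademacher complexity, due to Liang,
Rakhlin and Sridharan \cite{LRS}, where that term is quadratic. Davenport
\emph{et al.} \cite{DPBW} avoid a concentration inequality by applying
Markov's inequality to a high moment of a supremum over one fixed nuclear
norm ball. Our replacement step \eqref{swap} merges the classical proofs
of symmetrization and contraction \cite{LT} and carries along an additive
term, as Meir and Zhang \cite{MZ} do. Estimating traces by following
walks is the moment method of random matrix theory (see, e.g.,
\cite{FK}). The splitting of the error in Appendix \ref{app:general}
comes from Recht, Fazel and Parrilo \cite{RFP} and is also used in
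\cite{NW,Klopp}. These references are given for credit only: every step
is proved below from basic linear algebra and probability.

Section \ref{sec:prelim} fixes the model and the notation. Sections
\ref{sec:known} and \ref{sec:unknown} treat known and unknown noise
variance, and both deduce their result from Theorem \ref{thm:general}.
The stochastic terms are bounded in Section \ref{sec:stoch}. The two
appendices prove Theorem \ref{thm:general} and the restricted strong
convexity lemma on which it rests.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and sampling assumptions}

The data are the pairs $(X_i,Y_i)$ given by
\[
Y_i=\langle X_i,A_0\rangle+\sigma\xi_i,\qquad i=1,\dots,n,
\]
where $\langle A,B\rangle=\tr(A^TB)$ and $\sigma>0$. The $X_i$ are
independent copies of a random matrix $X$ with law $\Pi$. With
probability $\pi_{jk}$, the matrix $X$ has a one in position $(j,k)$ and
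zeros elsewhere. The $\xi_i$ are independent of each other and of the
design, with mean zero and variance one. Throughout, $\ba$ is a known
bound on the absolute values of the entries of $A_0$.

Write $R_j=\sum_k\pi_{jk}$ and $C_k=\sum_j\pi_{jk}$ for the marginals of
$\Pi$. The two conditions on the sampling are those of \cite{Klopp}.

\begin{assumption}\label{ass:L}
For some $L\ge1$, every $R_j$ and every $C_k$ is at most
$L/\min(m_1,m_2)$.
\end{assumption}

\begin{assumption}\label{ass:mu}
For some $\mu\ge1$, every $\pi_{jk}$ is at least $1/(\mu m_1m_2)$.
\end{assumption}

\subsection{Notation}

\begin{itemize}
\item $\|B\|_1$, $\|B\|_2$ and $\|B\|$ are the nuclear, Frobenius and
operator norms of $B=(b_{jk})$, and $\|B\|_\infty=\max_{j,k}|b_{jk}|$.
\item $\pop B^2=\sum_{j,k}\pi_{jk}b_{jk}^2$ and
$\emp B^2=\frac1n\sum_{i=1}^n\langle X_i,B\rangle^2$.
\item $Q(A)=\bigl(\frac1n\sum_{i=1}^n(Y_i-\langle X_i,A\rangle)^2
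\bigr)^{1/2}$.
\item $\varepsilon,\varepsilon_1,\dots,\varepsilon_n$ are independent
uniform random signs, independent of everything else, and
\[
\Sigma=\frac\sigma n\sum_{i=1}^n\xi_iX_i,\qquad
\Sigma_R=\frac1n\sum_{i=1}^n\varepsilon_iX_i .
\]
\item $r=\rank(A_0)$, $m=\min(m_1,m_2)$, $M=\max(m_1,m_2)$,
$d=m_1+m_2$, and
\begin{equation}\label{delta}
\delta=\sqrt{\frac{L\log d}{mn}},\qquad\text{so that}\qquad
m_1m_2\,\delta^2=\frac{LM\log d}{n}.
\end{equation}
\end{itemize}
The intermediate results assume that
\begin{equation}\label{size}
n\ge m\log(d)/L .
\end{equation}
In the two main theorems this condition is needed only when $A_0=0$.

\section{Completion when the noise variance is known}\label{sec:known}

For $\lambda>0$, let $\hat A$ be any solution of
\[
\hat A\in\argmin_{\|A\|_\infty\le\ba}
\bigl\{Q^2(A)+\lambda\|A\|_1\bigr\}.
\]
We begin with a bound for every feasible matrix whose penalized
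criterion is no larger than that of $A_0$. It is proved in Appendix
\ref{app:general}.

\begin{theorem}\label{thm:general}
Suppose that Assumptions \ref{ass:L}, \ref{ass:mu} and condition
\eqref{size} hold. There is an event of probability at least $1-1/d$ on
which the following is true. For all $\tau>0$ with $\tau\ge3\|\Sigma\|$
and all $A$ with $\|A\|_\infty\le\ba$ and
\begin{equation}\label{basic}
Q^2(A)+\tau\|A\|_1\le Q^2(A_0)+\tau\|A_0\|_1,
\end{equation}
we have
\[
\frac{\|A-A_0\|_2^2}{m_1m_2}\le
8\mu^2m_1m_2\,r\,(\tau+150\,\ba\delta)^2 .
\]
\end{theorem}

To choose $\lambda$ we need the size of $\|\Sigma\|$. For this we take
the noise to be sub-exponential.

\begin{assumption}\label{ass:exp}
For some $K>0$ and all $i$, $\E\exp(|\xi_i|/K)\le e$.
\end{assumption}

The next lemma, proved in Section \ref{sec:stoch}, serves for both
$\Sigma$ and $\Sigma_R$.

\begin{lemma}\label{lem:norm}
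Suppose that Assumption \ref{ass:L} and condition \eqref{size} hold. Let
$\zeta_1,\dots,\zeta_n$ be centered, independent of each other and of the
design, with $\E\exp(|\zeta_i|)\le e$. Then
$S=\frac1n\sum_{i=1}^n\zeta_iX_i$ satisfies
\[
\E\, d^{\,\|S\|/\delta}\le d^3 .
\]
\end{lemma}

Taking $\zeta_i=\xi_i/K$ and using Markov's inequality, we get
\begin{equation}\label{Sigma}
\Prob\bigl(\|\Sigma\|>4K\sigma\delta\bigr)\le1/d .
\end{equation}
Fix any constant $C^*\ge3K$ and, as in \cite{Klopp}, set
\begin{equation}\label{lambda}
\lambda=3C^*\sigma\sqrt{\frac{2L\log d}{mn}}=3\sqrt2\,C^*\sigma\delta .
\end{equation}

\begin{theorem}\label{thm:known}
Suppose that Assumptions \ref{ass:L}, \ref{ass:mu} and \ref{ass:exp}
hold, and that $A_0\ne0$ or \eqref{size} holds. Let $\lambda$ be given by
\eqref{lambda}. Then, with probability at least $1-2/d$,
\[
\frac{\|\hat A-A_0\|_2^2}{m_1m_2}\le
c'\max(\sigma^2,\ba^2)\,\mu^2L\,\frac{rM\log d}{n},
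\]
where $c'=8(3\sqrt2\,C^*+150)^2$.
\end{theorem}

\begin{proof}
If \eqref{size} fails, then $r\ge1$ and the right side exceeds $c'\ba^2$,
while the left side is at most $4\ba^2$. Otherwise \eqref{Sigma} gives
$\lambda\ge12K\sigma\delta\ge3\|\Sigma\|$ with probability at least
$1-1/d$. Apply Theorem \ref{thm:general} with $A=\hat A$ and
$\tau=\lambda$, and use \eqref{delta}.
\end{proof}

\begin{remarks}
\emph{Relation to the original statement}: Theorem 7 of \cite{Klopp}
bounds the error, with probability $1-3/d$, by a constant times the
maximum of the above rate and $\ba^2\mu\sqrt{\log(d)/n}$. Its parameter
$\lambda$ is chosen for $n>2m\log^2(d)/L$, a range in which \eqref{size}
holds. It is therefore contained in Theorem \ref{thm:known}. For standard
Gaussian noise $\E e^{|\xi_i|/2}\le2e^{1/8}<e$, so we may take $K=2$, and
the value $C^*=6.5$ proposed in \cite{Klopp} is allowed. The auxiliary
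Theorems 3 and 8 of \cite{Klopp}, which are phrased in terms of
$\E\|\Sigma_R\|$, are neither used nor reproved here.

\emph{Comparison with later results}: It was already known that the term
$\sqrt{\log(d)/n}$ can be removed; see \cite{HB,LW}. Under further
conditions on $\Pi$, $n$ and the noise, and with a smaller $\lambda$, Liu
and Weng \cite{LW} also remove the factor $\log d$ from the rate. Our
argument does not give that refinement, since it uses the logarithm in
$\delta$ to absorb a power of $d$.
\end{remarks}

\section{Completion when the noise variance is unknown}
\label{sec:unknown}

The second estimator of \cite{Klopp} is a matrix version of the
square-root Lasso \cite{BCW}. It is any solution of
\[
\SQ\in\argmin_{\|A\|_\infty\le\ba}\bigl\{Q(A)+\lambda\|A\|_1\bigr\}.
\]
In vector regression, the square-root Lasso is known to be a Lasso with a
data-dependent penalty; see Sun and Zhang \cite{SZ}. We use the following
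form of this observation.

\begin{lemma}\label{lem:sq}
The matrix $A=\SQ$ satisfies \eqref{basic} for some $\tau$ with
$\lambda Q(A_0)\le\tau\le2\lambda(Q(A_0)+\ba)$.
\end{lemma}

\begin{proof}
By optimality, $Q(A)-Q(A_0)\le\lambda(\|A_0\|_1-\|A\|_1)$. Multiplying by
$Q(A)+Q(A_0)$ gives \eqref{basic} with $\tau=\lambda(Q(A)+Q(A_0))$.
Finally, $0\le Q(A)\le Q(A_0)+\emp{A-A_0}\le Q(A_0)+2\ba$.
\end{proof}

To compare $Q(A_0)$ with $\sigma$ we assume, as \cite{Klopp} does, that
the noise is sub-Gaussian.\footnote{In \cite{Klopp} this is written
$\E e^{t\xi_i}\le e^{t^2/(2K_0)}$ and is used for both signs of $t$.
Substituting $t=g\sqrt{K_0/2}$ and averaging over a standard Gaussian $g$
gives $\E e^{K_0\xi_i^2/4}\le\sqrt2$, hence Assumption \ref{ass:gauss}
with $K^2=4/K_0$.}

\begin{assumption}\label{ass:gauss}
For some $K>0$ and all $i$, $\E\exp(\xi_i^2/K^2)\le e$.
\end{assumption}

Since $|x|\le(1+x^2)/2$, this implies Assumption \ref{ass:exp} with the
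same $K$. It also gives the following standard bound, whose proof is
included in Section \ref{sec:stoch}.

\begin{lemma}\label{lem:Q}
Under Assumption \ref{ass:gauss}, we have $\sigma/2\le Q(A_0)\le3\sigma/2$
with probability at least $1-2e^{-c_3n}$, where $c_3=9/(512K^4)$.
\end{lemma}

With $C^*\ge3K$ as before, we take a parameter that is free of $\sigma$:
\begin{equation}\label{lambdasq}
\lambda=6C^*\sqrt{\frac{2L\log d}{mn}}=6\sqrt2\,C^*\delta .
\end{equation}

\begin{theorem}\label{thm:unknown}
Suppose that Assumptions \ref{ass:L}, \ref{ass:mu} and \ref{ass:gauss}
hold, and that $A_0\ne0$ or \eqref{size} holds. Let $\lambda$ be given by
\eqref{lambdasq}. Then, with probability at least $1-2/d-2e^{-c_3n}$,
\[
\frac{\|\SQ-A_0\|_2^2}{m_1m_2}\le
c''\max(\sigma^2,\ba^2)\,\mu^2L\,\frac{rM\log d}{n},
\]
where $c''=8(30\sqrt2\,C^*+150)^2$.
\end{theorem}

\begin{proof}
As before, the bound is trivial if \eqref{size} fails. Otherwise, by
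\eqref{Sigma} and Lemma \ref{lem:Q}, with probability at least
$1-1/d-2e^{-c_3n}$ the number $\tau$ of Lemma \ref{lem:sq} satisfies
\[
3\|\Sigma\|\le12K\sigma\delta\le\lambda\sigma/2\le\tau
\le5\lambda\max(\sigma,\ba).
\]
Apply Theorem \ref{thm:general} with $A=\SQ$ and this $\tau$, and use
\eqref{delta}.
\end{proof}

This contains Theorem 10 of \cite{Klopp}, where $\lambda$ is again chosen
for $n\ge2m\log^2(d)/L$. The additional condition
$n\ge c_4\mu LMr\log d$ of that theorem is not needed.

\section{Bounds on the stochastic terms}\label{sec:stoch}

Both proofs use one scalar estimate. If $\E e^{|\zeta|}\le e$ and
$0<t\le1$, then
\begin{equation}\label{series}
\sum_{k\ge2}\frac{t^k\,\E|\zeta|^k}{k!}\le t^2(e-1)\le2t^2 .
\end{equation}
Up to constants, Lemma \ref{lem:norm} also follows from the matrix
Bernstein bounds of Tropp \cite{Tropp}, which rest on Lieb's concavity
theorem. We keep the self-adjoint dilation used there, and otherwise
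argue directly.

\subsection{Proof of Lemma \ref{lem:norm}}

Define the symmetric $d\times d$ matrices
\[
H_i=\begin{pmatrix}0&X_i\\X_i^T&0\end{pmatrix},\qquad
H=\sum_{i=1}^n\zeta_iH_i .
\]
The largest eigenvalue of $H$ is $n\|S\|$. We claim that, if the word
$(i_1,\dots,i_q)$ contains $\ell$ distinct letters, then
\begin{equation}\label{word}
0\le\E\tr(H_{i_1}\cdots H_{i_q})\le d\,(L/m)^\ell .
\end{equation}
Indeed, $H_i$ exchanges the two basis vectors of $\R^d$ that label the
row and the column of the $i$th observation, and sends all other basis
vectors to zero. Fix a basis vector and apply the factors to it one at a
time, from right to left. The current vector is always a basis vector or
zero. When a letter $i$ is met for the first time, $H_i$ is independent
of the factors already applied. Given these factors, a non-zero current
vector survives with probability equal to some $R_j$ or $C_k$, which is
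at most $L/m$. So the final vector is non-zero with probability at most
$(L/m)^\ell$. Each of the $d$ diagonal entries of the product is thus $0$
or $1$, with mean at most $(L/m)^\ell$. This proves \eqref{word}.

For $0<t\le1$, expanding the exponential gives
\[
\E e^{tn\|S\|}\le\E\tr e^{tH}
=\sum_{q\ge0}\frac{t^q}{q!}\sum_{i_1,\dots,i_q}
\E(\zeta_{i_1}\cdots\zeta_{i_q})\;\E\tr(H_{i_1}\cdots H_{i_q}).
\]
The expectation may be taken term by term, because the series is
dominated by the integrable variable $d\exp(\sum_i|\zeta_i|)$. There are
$q!/(k_1!\cdots k_n!)$ words in which each letter $i$ occurs $k_i$ times.
By \eqref{word}, together they contribute at most
\[
d\prod_{i:\,k_i\ge1}\frac Lm\,\frac{t^{k_i}\,|\E\zeta_i^{k_i}|}{k_i!}.
\]
Sum over $k_1,\dots,k_n\ge0$, and use $\E\zeta_i=0$ and \eqref{series}:
\[
\E e^{tn\|S\|}\le
d\prod_{i=1}^n\Biggl(1+\frac Lm\sum_{k\ge2}
\frac{t^k\,\E|\zeta_i|^k}{k!}\Biggr)
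\le d\exp\biggl(\frac{2nLt^2}{m}\biggr).
\]
Take $t=\sqrt{m\log(d)/(nL)}$, which is at most one by \eqref{size}. Then
$tn=\log(d)/\delta$ and the right side equals $d^3$. \qed

\subsection{Proof of Lemma \ref{lem:Q}}

Jensen's inequality gives $K\ge1$ and $\E e^{\xi_i^2/(2K^2)}\le e^{1/2}$.
So the centered variables $\eta_i=(\xi_i^2-1)/(2K^2)$ satisfy
$\E e^{|\eta_i|}\le e$. For $t=3/(32K^2)$, \eqref{series} yields
$\E e^{\pm t\eta_i}\le e^{2t^2}$, and Markov's inequality gives
$\Prob(|\sum_i\eta_i|>4tn)\le2e^{-2t^2n}=2e^{-c_3n}$. Outside this event,
$|Q^2(A_0)/\sigma^2-1|\le8K^2t=3/4$. \qed

\appendix

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

We work on the event of the following lemma, which is proved in Appendix
\ref{app:rsc}. The rest of the argument is deterministic.

\begin{lemma}\label{lem:rsc}
Suppose that Assumption \ref{ass:L} and condition \eqref{size} hold. With
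probability at least $1-1/d$, every $B\in\R^{m_1\times m_2}$ satisfies
\[
\pop B^2\le\emp B^2+25\,\delta\,\|B\|_\infty\|B\|_1 .
\]
\end{lemma}

Put $\Delta=A-A_0$ and $s=\sqrt{8r}\,\|\Delta\|_2$. Let $P_1$ and $P_2$
be the orthogonal projectors onto the column space and the row space of
$A_0$, and let $\Delta'=(I-P_1)\Delta(I-P_2)$. The matrix
$\Delta-\Delta'=P_1\Delta+(I-P_1)\Delta P_2$ has rank at most $2r$ and
Frobenius norm at most $\|\Delta\|_2$, so $\|\Delta-\Delta'\|_1\le s/2$.
Since $A_0$ and $\Delta'$ have orthogonal column spaces and orthogonal
row spaces,
\[
\|A\|_1\ge\|A_0+\Delta'\|_1-\frac s2
=\|A_0\|_1+\|\Delta'\|_1-\frac s2
\ge\|A_0\|_1+\|\Delta\|_1-s .
\]
Moreover, as $|\langle\Sigma,\Delta\rangle|\le\|\Sigma\|\|\Delta\|_1$ and
$\tau\ge3\|\Sigma\|$,
\[
Q^2(A)-Q^2(A_0)=\emp\Delta^2-2\langle\Sigma,\Delta\rangle
\ge\emp\Delta^2-\frac{2\tau}3\|\Delta\|_1 .
\]
Inserting both estimates in \eqref{basic}, we obtain
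\[
\emp\Delta^2+\frac\tau3\|\Delta\|_1\le\tau s .
\]
Thus $\emp\Delta^2\le\tau s$ and $\|\Delta\|_1\le3s$. Also
$\|\Delta\|_\infty\le2\ba$. Assumption \ref{ass:mu} and Lemma
\ref{lem:rsc} now give
\[
\frac{\|\Delta\|_2^2}{\mu m_1m_2}\le\pop\Delta^2
\le(\tau+150\,\ba\delta)\,s
=(\tau+150\,\ba\delta)\sqrt{8r}\,\|\Delta\|_2 .
\]
Hence $\|\Delta\|_2\le\mu m_1m_2\sqrt{8r}\,(\tau+150\,\ba\delta)$, which
is the assertion. \qed

\section{Proof of Lemma \ref{lem:rsc}}\label{app:rsc}

All maxima below are over the cube $\{B:\|B\|_\infty\le1\}$. We first
show that, for every continuous function $h$ on the cube,
\begin{equation}\label{swap}
\E\max_B\bigl\{h(B)+\pop B^2-\langle X,B\rangle^2\bigr\}
\le\E\max_B\bigl\{h(B)+4\varepsilon\langle X,B\rangle\bigr\}.
\end{equation}
For each of the finitely many values of $X$, fix a maximizer on the left.
This defines a random matrix $U=U(X)$. Let $V$ have the same law as $U$
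and be independent of $(X,\varepsilon)$. Then $\E h(U)=\E h(V)$ and
$\E\pop U^2=\E\langle X,V\rangle^2$. So the left side of \eqref{swap}
equals
\[
\E\biggl[\frac{h(U)+h(V)}2+\langle X,V\rangle^2-\langle X,U\rangle^2
\biggr]
\le\E\biggl[\frac{h(U)+h(V)}2+2\,|\langle X,V-U\rangle|\biggr],
\]
where we used that all entries lie in $[-1,1]$. On the right side of
\eqref{swap}, when $\varepsilon=1$ take for $B$ whichever of $U,V$ has
the larger value of $\langle X,\cdot\rangle$, and when $\varepsilon=-1$
take the other one. Averaging over $\varepsilon$ gives exactly the last
expectation. This proves \eqref{swap}.

Now let $Z\ge0$ be the variable defined in \eqref{Z}, so that
\[
nZ=\max_B\Biggl\{\sum_{i=1}^n\bigl(\pop B^2-\langle X_i,B\rangle^2\bigr)
-24\,n\delta\|B\|_1\Biggr\}.
\]
For $i=1,\dots,n$ in turn, replace the $i$th summand by
$4\varepsilon_i\langle X_i,B\rangle$. No replacement decreases the
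expectation: condition on $(X_j,\varepsilon_j)_{j\ne i}$ and apply
\eqref{swap}, with $h$ the sum of all the other terms. Therefore
\[
\E Z\le4\,\E\max_B\bigl\{\langle\Sigma_R,B\rangle-6\delta\|B\|_1\bigr\}
\le4\,\E\max_B\bigl(\|\Sigma_R\|-6\delta\bigr)\|B\|_1 .
\]
On the cube, $\|B\|_1\le\sum_{j,k}|b_{jk}|\le m_1m_2\le d^2/4$. Also
$x_+=\max(x,0)\le d^{\,x}$ for all real $x$, because $d\ge2$. By Lemma
\ref{lem:norm} with $\zeta_i=\varepsilon_i$,
\[
\E Z\le d^2\delta\;\E\bigl(\|\Sigma_R\|/\delta-6\bigr)_+
\le d^2\delta\;\E\,d^{\,\|\Sigma_R\|/\delta-6}\le\frac\delta d .
\]
By Markov's inequality, $Z\le\delta$ with probability at least $1-1/d$.
On this event, let $\|B\|_\infty=1$. Then $\|B\|_1\ge1$, and so
\[
\pop B^2-\emp B^2\le24\,\delta\|B\|_1+\delta
\le25\,\delta\,\|B\|_\infty\|B\|_1 .
\]
The two outer expressions are homogeneous of degree two in $B$, so the
inequality between them holds for every $B$. \qed

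\end{document}
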